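\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tube}{\leftrightarrow}

\begin{document}
\title{Single-cusped hyperbolic $4$-manifolds, colourings and involutions}
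\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\selectlanguage{french}
\begin{abstract}
\noindent Nous construisons une vari\'et\'e hyperbolique orientable de dimension quatre, de volume minimal et \`a un seul bout, dont la section est la vari\'et\'e plate \`a monodromie d'ordre quatre. Nous en construisons une autre, de volume triple, dont l'unique bout a pour section la vari\'et\'e de Hantzsche--Wendt. Cela ach\`eve la classification topologique des sections des vari\'et\'es hyperboliques orientables de dimension quatre \`a un seul bout.
\end{abstract}

\selectlanguage{english}
\begin{abstract}
\noindent We construct an orientable hyperbolic $4$-manifold $\calX$ of minimal volume with a single cusp, whose section is the quarter-turn Euclidean $3$-manifold. We also construct an orientable hyperbolic $4$-manifold $\calY$ of three times this volume with a single cusp, whose section is the Hantzsche--Wendt manifold. Hence a closed orientable Euclidean $3$-manifold is the cusp section of an orientable single-cusped hyperbolic $4$-manifold if and only if its $\eta$-invariant is an integer. With one pair left undecided, we determine which cusp sections occur with which Euler characteristics.
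\end{abstract}

\section{Introduction}

Outside a compact set, a complete hyperbolic $n$-manifold of finite volume consists of finitely many \emph{cusps}. Each of them is the product of a half-line with a closed Euclidean $(n-1)$-manifold, called its \emph{section}. All hyperbolic manifolds below are complete and of finite volume, and sections are considered up to homeomorphism. In an orientable $4$-manifold there are six possible sections, denoted $\calG_1,\dots,\calG_6$ in \cite{Wolf}. The first five are the torus bundles over the circle with monodromy of order $1,2,3,4,6$, respectively. The last one is the Hantzsche--Wendt manifold, which has finite first homology.

Long and Reid \cite{LR} proved that the section of an orientable hyperbolic $4$-manifold with only one cusp has integral $\eta$-invariant. This rules out $\calG_3$ and $\calG_5$. Among the four remaining manifolds, the $3$-torus $\calG_1$ was realised by Kolpakov and Martelli \cite{KM}, and $\calG_2$ by Kolpakov and Slavich \cite{KS}. The cases of the quarter-turn manifold $\calG_4$ and of $\calG_6$ are recorded as open in Martelli's survey \cite{Martelli}.

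Later work on these two sections concerns manifolds with several cusps. Ferrari, Kolpakov and Slavich \cite{FKS} found a manifold all of whose cusps have section $\calG_6$. Kolpakov, Riolo and Tschantz \cite{KRT} used cusps with section $\calG_4$ to obtain manifolds of non-zero signature. Chen and Rizzi \cite{CR}, extending \cite{Rizzi}, realised every Euclidean $3$-manifold in a hyperbolic manifold whose isometry group is transitive on the cusps.

One may also ask how small a single-cusped manifold can be. By the Gau\ss--Bonnet formula, a hyperbolic $4$-manifold $\calM$ has volume
$$\mathrm{Vol}\,\calM=v_m\cdot\chi(\calM),\qquad v_m=4\pi^2/3,$$
so the manifolds of minimal volume are those with $\chi=1$. The smallest single-cusped example in \cite{KM} has $\chi=4$. The two examples in \cite{KS}, with sections $\calG_1$ and $\calG_2$, have $\chi=2$. Ratcliffe and Tschantz \cite{RT} then went by computer through all side-pairings of the regular ideal $24$-cell. They found exactly four single-cusped manifolds, which have $\chi=1$ and are all non-orientable. As far as we know, $\chi=2$ has remained the least value attained in the orientable case.

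In this paper we realise both missing sections, and we reach the minimal volume.

\begin{teo}\label{teo:quarter}
There is an orientable hyperbolic $4$-manifold $\calX$ with $\chi(\calX)=1$ that has exactly one cusp. Its cusp section is the quarter-turn manifold $\calG_4$.
\end{teo}

\begin{teo}\label{teo:HW}
There is an orientable hyperbolic $4$-manifold $\calY$ with $\chi(\calY)=3$ that has exactly one cusp. Its cusp section is the Hantzsche--Wendt manifold $\calG_6$.
\end{teo}

Thus, for orientable manifolds, the necessary condition of Long and Reid is also sufficient. We can moreover prescribe the section and the volume at the same time.

\begin{teo}\label{teo:all}
Let $E$ be a closed orientable Euclidean $3$-manifold and $n$ a positive integer, with $(E,n)\neq(\calG_6,1)$. An orientable single-cusped hyperbolic $4$-manifold with cusp section $E$ and Euler characteristic $n$ exists if and only if
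\begin{enumerate}
\item $E$ is $\calG_1$ or $\calG_2$, and $n$ is even; or
\item $E$ is $\calG_4$ or $\calG_6$, and $n$ is odd.
\end{enumerate}
\end{teo}

We do not decide the case $(\calG_6,1)$. Theorem \ref{teo:all} shows that the examples of \cite{KS} have the least volume that their cusp sections allow. It also explains why $\calG_4$ and $\calG_6$ do not come out of the constructions in \cite{KM} and \cite{KS}: the Euler characteristic there is even, and re-glueing along hyper-surfaces does not change it.

We start from two manifolds with totally geodesic boundary, one taken from \cite{KS} and the other from \cite{KM}, and we follow those papers in tracing cusps through the glueings. The new ingredient is an orientation-preserving involution without fixed points on each of these two manifolds. The first involution changes the parity of the Euler characteristic. The second puts one-sided Klein bottles into the cusp section. No computer calculation is needed.

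Section \ref{sec:cusps} contains the parity obstruction and some generalities on glueings. In Section \ref{sec:P4} we recall the colouring used in \cite{KS}, and describe the boundary and the cusps of the resulting manifold by linear equations. The involutions are defined in Section \ref{sec:involutions}, and the three theorems are proved in Section \ref{sec:glueings}.

\section{Properties of cusp sections}\label{sec:cusps}

In this section we relate the cusp section of a single-cusped manifold to its Euler characteristic. We then use this relation to recognise the sections of the manifolds that we are going to build.

\subsection{A parity condition}

We need the following invariants of the orientable Euclidean $3$-manifolds; see \cite{Wolf} for the first two rows and \cite{Ouyang, Martelli} for the third. Here $C_k$ is the cyclic group of order $k$.
$$
\begin{array}{c|cccccc}
 & \calG_1&\calG_2&\calG_3&\calG_4&\calG_5&\calG_6\\ \hline
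\text{holonomy}& 1& C_2& C_3& C_4& C_6& C_2\times C_2\\
b_1&3&1&1&1&1&0\\
|\eta|&0&0&2/3&1&4/3&0
\end{array}
$$
By \cite{LR}, the signature $\mathrm{sign}(\calM)$ of an oriented hyperbolic $4$-manifold $\calM$ equals, up to sign, the sum of the $\eta$-invariants of its cusp sections. We combine this with a standard duality argument.

\begin{prop}\label{prop:parity}
Let $\calM$ be an orientable single-cusped hyperbolic $4$-manifold with cusp section $E$. If $\chi(\calM)$ is even, then $E$ is $\calG_1$ or $\calG_2$. If $\chi(\calM)$ is odd, then $E$ is $\calG_4$ or $\calG_6$.
\end{prop}

\begin{proof}
Truncate the cusp to get a compact manifold $M$ with boundary $E$. Use rational coefficients, put $b_i=b_i(M)$, and let $J$ be the image of $H^2(M,E)$ in $H^2(M)$. The intersection form is non-degenerate on $J$, so $\dim J\equiv\mathrm{sign}(\calM)$ modulo $2$. By Poincar\'e--Lefschetz duality, the terms of the exact sequence
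$$0\to H^0(M)\to H^0(E)\to H^1(M,E)\to H^1(M)\to H^1(E)\to H^2(M,E)\to J\to0$$
have dimensions $b_0,\,1,\,b_3,\,b_1,\,b_1(E),\,b_2,\,\dim J$. Their sum is even and $b_4=0$, whence
$$\chi(\calM)\equiv 1+b_1(E)+\mathrm{sign}(\calM)\pmod 2 .$$
Since $\mathrm{sign}(\calM)=\pm\eta(E)$ is an integer, $E$ is neither $\calG_3$ nor $\calG_5$. By the table, the right-hand side is even for $\calG_1,\calG_2$ and odd for $\calG_4,\calG_6$.
\end{proof}

\subsection{Blocks}

Let $O$ be the regular ideal octahedron whose vertices, in the ball model, are the three standard basis vectors and their opposites. Each face is determined by three signs. Call it \emph{red} if the number of minus signs is even, and \emph{blue} otherwise. Take four copies of $O$ indexed by $l\in(\Zt)^2$. Glue the copy $l$ by the identity to the copy $l+(1,0)$ along all red faces, and to the copy $l+(0,1)$ along all blue faces. This is the \emph{octahedral manifold} $\calN$ of \cite{KM}. It is orientable and has six cusps, one for each vertex of $O$. Two cusps are \emph{opposite} if the corresponding vertices are. The next lemma is also taken from \cite{KM}.

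\begin{lemma}\label{lem:N}
Every permutation of the cusps of $\calN$ that takes opposite cusps to opposite cusps is induced both by an orientation-preserving and by an orientation-reversing isometry.
\end{lemma}

\begin{proof}
The permutation comes from a symmetry $h$ of $O$. If $h$ preserves the two colours, it lifts to $(p,l)\mapsto(hp,l)$. If it exchanges them, we also exchange the two coordinates of $l$. Finally, the isometry $(p,l)\mapsto(p,l+(1,0))$ reverses the orientation and preserves every cusp.
\end{proof}

A \emph{tube} is the product of a flat $2$-torus with a closed interval. A \emph{half-tube} is the quotient of a tube by a free, orientation-preserving isometric involution that exchanges its two boundary tori. It is an orientable twisted interval bundle over the Klein bottle.

\begin{defn}
A \emph{block} is a connected oriented hyperbolic $4$-manifold with non-empty totally geodesic boundary, such that every boundary component is isometric to $\calN$ and every cusp section is a tube or a half-tube. A \emph{glueing} of finitely many blocks is the result of pairing all their boundary components by isometries that reverse the boundary orientations.
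\end{defn}

The boundary tori of the tubes and half-tubes are the cusp sections of the boundary of the block. We write $t\tube t'$ when two such tori bound the same tube, and $t=t'$ when they are identified by a pairing map.

The two ends of a tube are isometric, so we may choose the cusp sections so that all these tori have the same small area. They are then matched exactly by the pairing maps. Hence a glueing is a complete oriented hyperbolic manifold, and its cusp sections are obtained by joining tubes and half-tubes end to end. Each section is either a \emph{cycle} of tubes, or a \emph{path} of tubes with a half-tube at either end. Every block has a cusp, so a glueing with a single cusp is connected.

\begin{prop}\label{prop:type}
Let $\calM$ be a glueing with a single cusp, whose section is $E$.
\begin{enumerate}
\item[(1)] If $E$ is a cycle and $\chi(\calM)$ is odd, then $E$ is $\calG_4$.
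\item[(2)] If $E$ is a path, then $E$ is $\calG_2$ when $\chi(\calM)$ is even, and $\calG_6$ when $\chi(\calM)$ is odd.
\end{enumerate}
\end{prop}

\begin{proof}
A cycle fibres over the circle, so it is not $\calG_6$. A tube has trivial holonomy, and a half-tube has holonomy of order two. By van Kampen's theorem, the holonomy group of a path is therefore non-trivial and generated by elements of order two. Thus a path is $\calG_2$ or $\calG_6$. Both claims now follow from Proposition \ref{prop:parity}.
\end{proof}

\section{A colouring of the polytope $P^4$}\label{sec:P4}

Let $P=P^4$ be the right-angled polytope of Potyaga\u{\i}lo and Vinberg \cite{PV}. We recall its properties from \cite[Section 4]{KS}, using the indices $0,1,2,3,4$.
\begin{itemize}
\item The volume of $P$ is $v_m/16$.
\item There are ten facets $F_{ij}$, one for each unordered pair of distinct indices. Two facets meet in $\mathbb{H}^4$ if and only if their pairs have an index in common.
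\item There are five finite vertices $w_i$ and five ideal vertices $v_i$. The facets at $w_i$ are the four whose pair contains $i$, and those at $v_i$ are the other six. The vertex figure of $v_i$ is a cube, in which opposite faces correspond to disjoint pairs.
\item The facet $F_{ij}$ is a triangular bipyramid with apices $w_i$ and $w_j$.
\item The group $\mathfrak{S}_5$ acts on $P$ by isometries, permuting the indices. The odd permutations are those that reverse the orientation.
\end{itemize}

\subsection{Defining the block}

Let $V=(\Zt)^5$, with basis $e_0,\dots,e_4$ and with the action $\sigma e_i=e_{\sigma(i)}$ of $\mathfrak{S}_5$. Write $|x|$ for the number of non-zero coordinates of $x\in V$. As in \cite[Section 5]{KS}, give the facet $F_{ij}$ the colour
$$c_{ij}=\sum_{k\neq i,j}e_k .$$
The colours of pairwise intersecting facets are linearly independent. Indeed, their pairs either share an index or form a triangle. The four colours $c_{ij}$ with $i$ fixed are a basis of $\{x_i=0\}$, and any three distinct vectors of odd weight are independent.

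We leave the disjoint facets $F_{12}$ and $F_{34}$ unglued, call the other eight facets \emph{inner}, and set
$$\calW=(P\times V)/\!\sim,\qquad (p,x)\sim(p,x+c_{ij})\ \text{ for $p$ in an inner facet $F_{ij}$}.$$
This is a hyperbolic manifold with totally geodesic boundary and volume $2v_m$. Up to renaming the indices, it is the manifold $\overline{\calM}$ of \cite[Section 6]{KS}. It is connected because the inner colours span $V$. All colours have odd weight, so we may orient $\calW$ by giving $P\times\{x\}$ the orientation of $P$ multiplied by $(-1)^{|x|}$.

\subsection{Identifying the boundary}

We shall use the following linear forms on $V$:
$$a(x)=x_0+x_3+x_4,\qquad b(x)=x_0+x_1+x_2,\qquad s_k(x)=\sum_{i\neq k}x_i .$$
The facets adjacent to $F_{12}$ are the $F_{jk}$ with $j\in\{1,2\}$ and $k\in\{0,3,4\}$, and their colours span $\ker a$. Likewise, the colours of the facets adjacent to $F_{34}$ span $\ker b$. So $\calW$ has four boundary components
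$$A_\alpha=\bigcup_{a(x)=\alpha}F_{12}\times\{x\},\qquad B_\beta=\bigcup_{b(x)=\beta}F_{34}\times\{x\},\qquad\alpha,\beta\in\Zt .$$
For $k\in\{0,3,4\}$, the colours of the four facets at $v_k$ that are adjacent to $F_{12}$ span the three-dimensional space $\ker a\cap\ker s_k$. Hence $A_\alpha$ has two cusps over $v_k$, distinguished by the value $\eps$ of $s_k(x)$. We denote their sections by $A_\alpha(k,\eps)$. Each is a torus tessellated by eight squares. The tori $B_\beta(k,\eps)$, for $k\in\{0,1,2\}$, are defined in the same way.

\begin{prop}\label{prop:boundary}
Every boundary component of $\calW$ is isometric to $\calN$, in such a way that the cusps labelled $(k,0)$ and $(k,1)$ are opposite.
\end{prop}

\begin{proof}
The permutation $(1\,3)(2\,4)$ exchanges the roles of $F_{12}$ and $F_{34}$, so it is enough to consider $A_\alpha$. The ideal triangle $v_0v_3v_4$ cuts $F_{12}$ into two tetrahedra $\Delta_1$ and $\Delta_2$. In $\Delta_j$, three mutually orthogonal edges join $w_j$ to the ideal vertices. Thus $\Delta_j$ is isometric to an orthant of $O$.

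Fix $j\in\{1,2\}$ and $\xi\in\Zt$. The colours $c_{j0},c_{j3},c_{j4}$ are a basis of $\ker a\cap\{x_j=0\}$. So the eight tetrahedra $\Delta_j\times\{x\}$ with $a(x)=\alpha$ and $x_j=\xi$ form a regular ideal octahedron $O_{j,\xi}$. Name the vertices of $O$ as $\pm u_0,\pm u_3,\pm u_4$. For $k,m\in\{0,3,4\}$, we have $s_k(c_{jm})=1$ exactly when $k=m$. We may therefore identify $O_{j,\xi}$ with $O$ by sending the vertex $v_k$ of $\Delta_j\times\{x\}$ to $(-1)^{s_k(x)}u_k$.

Under these identifications, the bipyramid $F_{12}\times\{x\}$ attaches a face of $O_{1,x_1}$ to the same face of $O_{2,x_2}$ by the identity. Since
$$s_0(x)+s_3(x)+s_4(x)=x_1+x_2,$$
this face is red if $x_1=x_2$, and blue otherwise. So the octahedra $O_{1,0},O_{2,0},O_{1,1},O_{2,1}$ are glued in this cyclic order, alternately along their red and blue faces. This is the definition of $\calN$, and $A_\alpha(k,\eps)$ lies at the vertex $(-1)^\eps u_k$.
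\end{proof}

For $\sigma\in\mathfrak{S}_5$ and $z\in V$, consider the map
$$f_{\sigma,z}(p,x)=(\sigma p,\ \sigma x+z)$$
of $P\times V$. It preserves the orientation if and only if $\sigma$ and $|z|$ have the same parity. Since $\sigma c_{ij}=c_{\sigma(i)\sigma(j)}$, it carries the identifications along $F_{ij}$ to those along $F_{\sigma(i)\sigma(j)}$ whenever both facets are inner. We use it in two situations.
\begin{itemize}
\item If $\sigma$ preserves both $\{1,2\}$ and $\{3,4\}$, then $f_{\sigma,z}$ induces an isometry of $\calW$. It takes $A_\alpha$ to $A_{\alpha+a(z)}$ and $B_\beta$ to $B_{\beta+b(z)}$.
\item If $\sigma\{1,2\}=\{3,4\}$, then $b(\sigma x)=a(x)$, and $f_{\sigma,z}$ induces an isometry $A_\alpha\to B_{\alpha+b(z)}$. This isometry reverses the boundary orientations exactly when $\sigma$ and $|z|$ have different parities.
\end{itemize}
In both situations the identity $s_{\sigma(k)}(\sigma x)=s_k(x)$ shows that the labels of the tori change by
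\begin{equation}\label{eq:labels}
(k,\eps)\longmapsto\big(\sigma(k),\ \eps+s_{\sigma(k)}(z)\big).
\end{equation}

\subsection{Cusps}

\begin{prop}\label{prop:W}
The manifold $\calW$ is a block. Its cusp sections are the following twelve tubes, where $\alpha,\eps\in\Zt$:
\begin{align*}
A_\alpha(0,\eps)&\tube B_{\alpha+\eps}(0,\eps),\\
A_0(k,\eps)&\tube A_1(k,\eps),\qquad k=3,4,\\
B_0(k,\eps)&\tube B_1(k,\eps),\qquad k=1,2.
\end{align*}
\end{prop}

\begin{proof}
Let $k\in\{0,3,4\}$. Glue the $32$ copies of the vertex figure of $v_k$ first along the four faces adjacent to $F_{12}$. This gives four layers $A_\alpha(k,\eps)\times[0,1]$. The other side of each layer lies in the facet opposite to $F_{12}$ in the cube.

For $k=0$, this facet is $F_{34}$. Since $s_0=a+b$, the other side is $B_{\alpha+\eps}(0,\eps)$. For $\{k,m\}=\{3,4\}$, it is the inner facet $F_{0m}$. We have $a(c_{0m})=1$ and $s_k(c_{0m})=0$, so the layers over $A_0(k,\eps)$ and $A_1(k,\eps)$ are joined into one tube. The cases $k=1,2$ are symmetric.
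\end{proof}

\section{Involutions}\label{sec:involutions}

We now produce two new blocks $\calU$ and $\calZ$, each with two boundary components.

\subsection{A block of minimal volume}

Let $\tau=(1\,2)$, and consider the isometry $\iota=f_{\tau,e_0}$ of $\calW$:
$$\iota(p,x)=(\tau p,\ \tau x+e_0).$$

\begin{prop}\label{prop:iota}
The isometry $\iota$ is an orientation-preserving involution of $\calW$ without fixed points.
\end{prop}

\begin{proof}
It is an involution because $\tau e_0=e_0$. It preserves the orientation because $\tau$ and $|e_0|$ are both odd.

Suppose that $\iota$ fixes the point represented by $(p,x)$, and let $S$ be the set of inner facets containing $p$. Then $\tau p=p$, so $S$ is $\tau$-invariant. Moreover, the vector $d=x+\tau x+e_0$ lies in the span of the colours of $S$. This vector is either $e_0$ or $e_0+e_1+e_2$, and in both cases
$$d_0=1,\qquad b(d)=1.$$
The colours $c_{0k}$ all have $0$-th coordinate zero. So $S$ contains an inner facet whose pair avoids $0$. By $\tau$-invariance, it contains both $F_{1k}$ and $F_{2k}$ for some $k\in\{3,4\}$. The only other inner facet that meets these two is $F_{0k}$. But $b$ vanishes on $c_{0k}$, $c_{1k}$ and $c_{2k}$, which contradicts $b(d)=1$.
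\end{proof}

\begin{rem}
It matters that $F_{34}$ is left unglued. Since $c_{34}=e_0+e_1+e_2$, the same formula defines an involution with fixed points on the manifold without boundary associated with the colouring.
\end{rem}

Set $\calU=\calW/\iota$. Since $a(e_0)=b(e_0)=1$, the involution exchanges $A_0$ with $A_1$ and $B_0$ with $B_1$. So $\calU$ has two boundary components. We identify them with $A_0$ and $B_0$, and call them $A$ and $B$. By \eqref{eq:labels}, the involution acts on the labels of the tori by
$$(0,\eps)\mapsto(0,\eps),\qquad(k,\eps)\mapsto(\tau(k),\eps+1)\quad\text{for }k\neq0.$$
It preserves none of the tubes in Proposition \ref{prop:W}. Hence $\calU$ is a block of volume $v_m$ whose cusp sections are six tubes:
\begin{equation}\label{eq:U}
\begin{aligned}
A(0,0)&\tube B(0,0),&\qquad A(3,0)&\tube A(3,1),&\qquad B(1,0)&\tube B(2,1),\\
A(0,1)&\tube B(0,1),& A(4,0)&\tube A(4,1),& B(1,1)&\tube B(2,0).
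\end{aligned}
\end{equation}

\subsection{A block with two half-tubes}

We first recall the block of Kolpakov and Martelli \cite{KM}. Let $u_1,\dots,u_4$ be the standard basis of $\mathbb{R}^4$, and put $u_{-i}=-u_i$. Let $Q$ be the regular ideal $24$-cell with vertices in the directions $u_i+u_j$, $j\neq\pm i$. It is right-angled and has volume $v_m$. It has eight \emph{green} facets in the directions $u_i$, and sixteen facets in the directions $(\pm1,\pm1,\pm1,\pm1)$. The latter are \emph{red} or \emph{blue} according to whether the number of minus signs is even or odd.

Glue four copies of $Q$, indexed by $l\in(\Zt)^2$, along their red and blue facets by the rule used for $\calN$. The result is a block $\calK$ of volume $4v_m$. It has a boundary component $N_i$ for each green facet, $i\in\{\pm1,\dots,\pm4\}$, and a tube for each vertex of $Q$. Let $[i,j]$ be the cusp section of $N_i$ at the vertex $u_i+u_j$. Then $[i,j]$ is opposite to $[i,-j]$, and the tubes are $[i,j]\tube[j,i]$.

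The symmetry $\gamma(y_1,y_2,y_3,y_4)=(y_2,y_1,-y_3,-y_4)$ of $Q$ preserves the three colours. So we may define an isometry of $\calK$ by
$$\kappa(p,l)=(\gamma p,\ l+(1,0)).$$

\begin{prop}
The isometry $\kappa$ is an orientation-preserving involution of $\calK$ without fixed points.
\end{prop}

\begin{proof}
Clearly $\kappa^2$ is the identity. Both $\gamma$ and the passage to an adjacent copy of $Q$ reverse the orientation, so $\kappa$ preserves it. The fixed set of $\gamma$ is the geodesic joining the vertices $\pm(u_1+u_2)$, which lies in the interior of $Q$. For $p$ on this geodesic, $(p,l)$ and $(p,l+(1,0))$ are distinct points of $\calK$.
\end{proof}

On the indices, $\gamma$ exchanges $1$ with $2$, $-1$ with $-2$, $3$ with $-3$, and $4$ with $-4$. Thus $\calK/\kappa$ is a block of volume $2v_m$, whose boundary we identify with $N_1\cup N_{-1}\cup N_3\cup N_4$. Exactly two tubes of $\calK$ are $\kappa$-invariant, and $\kappa$ exchanges the ends of each. They give half-tubes bounded by $[1,2]$ and $[-1,-2]$. The other twenty-two tubes give eleven tubes in the quotient:
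$$[1,-2]\tube[-1,2],\qquad[3,\pm4]\tube[4,\pm3],$$
$$[\pm1,k]\tube[k,\pm1],\qquad[\pm1,-k]\tube[k,\pm2],\qquad k=3,4.$$

By Lemma \ref{lem:N}, there is an orientation-reversing isometry $N_1\to N_{-1}$ such that
$$[1,\pm2]\mapsto[-1,\pm3],\qquad[1,\pm3]\mapsto[-1,\pm4],\qquad[1,\pm4]\mapsto[-1,\mp2].$$
Let $\calZ$ be obtained from $\calK/\kappa$ by pairing $N_1$ with $N_{-1}$ through this isometry. The two tubes $[3,\pm4]\tube[4,\pm3]$ are unaffected, and the other nine line up as follows:
\begin{gather*}
[1,2]=[-1,3]\tube[3,-1],\qquad\qquad[-1,-2]=[1,4]\tube[4,1],\\
[3,1]\tube[1,3]=[-1,4]\tube[4,-1],\qquad\qquad[3,2]\tube[1,-3]=[-1,-4]\tube[4,-2],\\
[3,-2]\tube[-1,-3]=[1,-2]\tube[-1,2]=[1,-4]\tube[4,2].
\end{gather*}
Therefore $\calZ$ is a block of volume $2v_m$ with boundary $N_3\cup N_4$. Its cusp sections are two half-tubes, bounded by $[3,-1]$ and $[4,1]$, and five tubes:
\begin{equation}\label{eq:Z}
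[3,1]\tube[4,-1],\qquad[3,\pm2]\tube[4,\mp2],\qquad[3,\pm4]\tube[4,\pm3].
\end{equation}

\section{Glueings}\label{sec:glueings}

\subsection{An orientable manifold of minimal volume with a single cusp}

Let $\sigma=(0\,1\,4)(2\,3)$. This permutation is odd and takes $\{1,2\}$ to $\{3,4\}$. So $f_{\sigma,0}$ induces an orientation-reversing isometry $A\to B$ between the boundary components of $\calU$. By \eqref{eq:labels}, it acts on the tori by
$$A(0,\eps)\mapsto B(1,\eps),\qquad A(3,\eps)\mapsto B(2,\eps),\qquad A(4,\eps)\mapsto B(0,\eps).$$
Let $\calX$ be the glueing of the single block $\calU$ defined by this isometry. The next proposition proves Theorem \ref{teo:quarter}.

\begin{prop}
The orientable hyperbolic manifold $\calX$ has $\chi(\calX)=1$ and exactly one cusp, with section $\calG_4$.
\end{prop}

\begin{proof}
The volume of $\calX$ is $v_m$, so $\chi(\calX)=1$. The six tubes in \eqref{eq:U} form one cycle:
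\begin{equation}\label{eq:cycle}
\begin{aligned}
B(0,0)&\tube A(0,0)=B(1,0)\tube B(2,1)=A(3,1)\tube A(3,0)=B(2,0)\\
&\tube B(1,1)=A(0,1)\tube B(0,1)=A(4,1)\tube A(4,0)=B(0,0).
\end{aligned}
\end{equation}
Hence $\calX$ has one cusp, and its section is $\calG_4$ by Proposition \ref{prop:type}(1).
\end{proof}

\begin{rem}
The monodromy can also be read from \eqref{eq:cycle}, which gives a check independent of the $\eta$-invariant. Each step carries squares to squares by a permutation of the indices. The pairing maps contribute $\sigma^{\pm1}$. The first tube contributes the identity. Each of the other five contributes $\tau$, since in $\calW$ it ends on $A_1$ or $B_1$. The total permutation is
$$(\sigma\tau\sigma^{-1})\,\tau\,(\sigma^{-1}\tau\sigma)\,\tau\,(\sigma^{-1}\tau\sigma)=(3\,4)(1\,2)(0\,3)(1\,2)(0\,3)=(3\,4).$$
It exchanges the two pairs of opposite sides $\{F_{13},F_{24}\}$ and $\{F_{14},F_{23}\}$ of the squares in $B(0,0)$. So the monodromy is an orientation-preserving isometry that exchanges two orthogonal directions, and its linear part is a quarter-turn.
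\end{rem}

\begin{rem}
The manifold $\calX$ has signature $\pm1$. By the classification in \cite{RT}, it cannot be obtained by pairing the facets of one regular ideal $24$-cell.
\end{rem}

\subsection{An orientable manifold with a single Hantzsche--Wendt cusp}

We now join $\calZ$ to $\calU$. Consider the following bijections from the tori of $N_3$ to those of $A$, and from the tori of $N_4$ to those of $B$:
$$
\begin{array}{c||cc|cc|cc}
N_3&[3,-1]&[3,1]&[3,-2]&[3,2]&[3,4]&[3,-4]\\
A&A(3,0)&A(3,1)&A(4,0)&A(4,1)&A(0,0)&A(0,1)\\ \hline\hline
N_4&[4,-1]&[4,1]&[4,-2]&[4,2]&[4,3]&[4,-3]\\
B&B(0,0)&B(0,1)&B(1,0)&B(1,1)&B(2,0)&B(2,1)
\end{array}
$$
By Proposition \ref{prop:boundary}, both take opposite cusps to opposite cusps. By Lemma \ref{lem:N}, they are induced by orientation-reversing isometries $N_3\to A$ and $N_4\to B$. Let $\calY$ be the resulting glueing. The next proposition proves Theorem \ref{teo:HW}.

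\begin{prop}
The orientable hyperbolic manifold $\calY$ has $\chi(\calY)=3$ and exactly one cusp, with section $\calG_6$.
\end{prop}

\begin{proof}
The volume of $\calY$ is $2v_m+v_m$, so $\chi(\calY)=3$. Start from the half-tube bounded by $[3,-1]$, and follow \eqref{eq:U} and \eqref{eq:Z}:
\begin{align*}
[3,-1]&=A(3,0)\tube A(3,1)=[3,1]\tube[4,-1]=B(0,0)\tube A(0,0)\\
&=[3,4]\tube[4,3]=B(2,0)\tube B(1,1)=[4,2]\tube[3,-2]\\
&=A(4,0)\tube A(4,1)=[3,2]\tube[4,-2]=B(1,0)\tube B(2,1)\\
&=[4,-3]\tube[3,-4]=A(0,1)\tube B(0,1)=[4,1].
\end{align*}
This path runs through the six tubes of $\calU$ and the five tubes of $\calZ$, and it ends at the second half-tube. Hence $\calY$ has one cusp, and its section is $\calG_6$ by Proposition \ref{prop:type}(2).
\end{proof}

\subsection{Single-cusped manifolds of larger volume}

To increase the volume, we insert a block whose tubes all run from one boundary component to the other. Let $\nu=(1\,3)(2\,4)$. This permutation is even and $b(e_3)=0$, so $f_{\nu,e_3}$ induces an orientation-reversing isometry $A_1\to B_1$. By \eqref{eq:labels}, it takes $A_1(k,\eps)$ to $B_1(\nu(k),\eps+1)$.

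Let $\calL$ be obtained from $\calW$ by pairing $A_1$ with $B_1$ through this isometry. The twelve tubes of Proposition \ref{prop:W} line up as follows:
\begin{gather*}
A_0(0,0)\tube B_0(0,0),\\
A_0(0,1)\tube B_1(0,1)=A_1(0,0)\tube B_1(0,0)=A_1(0,1)\tube B_0(0,1),\\
A_0(k,\eps)\tube A_1(k,\eps)=B_1(\nu(k),\eps+1)\tube B_0(\nu(k),\eps+1),\qquad k=3,4.
\end{gather*}
So $\calL$ is a block of volume $2v_m$ with six tubes. They define a bijection from the tori of $A_0$ to those of $B_0$, which takes opposite cusps to opposite cusps.

\begin{lemma}\label{lem:insert}
Let $\calM$ be a glueing with a single cusp.
\begin{enumerate}
\item[(1)] There is a single-cusped glueing with Euler characteristic $\chi(\calM)+2$, whose section is a cycle if that of $\calM$ is a cycle, and a path otherwise.
\item[(2)] There is a single-cusped glueing with Euler characteristic $\chi(\calM)+4$, whose section is homeomorphic to that of $\calM$.
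\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\colon N'\to N''$ be one of the pairing maps of $\calM$. Undo this pairing, and choose an orientation-reversing isometry $\psi\colon N'\to A_0\subset\partial\calL$.

\textit{(1)} Attach $\calL$ by $\psi$. For each torus $t$ of $N'$, let $t^*$ be the torus of $B_0$ at the other end of the tube that starts at $\psi(t)$. By Lemma \ref{lem:N}, some orientation-reversing isometry $B_0\to N''$ takes every $t^*$ to $\phi(t)$. Use it as the last pairing map. The effect on the cusp section is to insert a tube between $t$ and $\phi(t)$ for each $t$. So a single cycle remains a single cycle, and a single path remains a single path.

\textit{(2)} The double of $\calL$ along $B_0$ is a block of volume $4v_m$. It is bounded by $A_0$ and by a copy of $A_0$ with the opposite orientation. Attach it to $N'$ by $\psi$, and to $N''$ by $\phi\circ\psi^{-1}$. Each of its tubes is a double, so its product structure joins each point of a torus of $A_0$ to the same point in the copy. The cusp section is therefore only thickened along six tori, and its homeomorphism type does not change.
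\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:all}]
The conditions are necessary by Proposition \ref{prop:parity}. We show that they are sufficient.

Apply Lemma \ref{lem:insert}(1) repeatedly to $\calX$ and to $\calY$. By Proposition \ref{prop:type}, we obtain $\calG_4$ for every odd $n\geq1$ and $\calG_6$ for every odd $n\geq3$.

For $\calG_2$, use Lemma \ref{lem:N} to pair the two boundary components of $\calZ$ so that
$$[3,\mp1]\mapsto[4,\pm2],\qquad[3,\mp2]\mapsto[4,\pm3],\qquad[3,\pm4]\mapsto[4,\mp1].$$
This glueing has $\chi=2$. By \eqref{eq:Z}, its only cusp section is the path
\begin{align*}
[3,-1]&=[4,2]\tube[3,-2]=[4,3]\tube[3,4]=[4,-1]\tube[3,1]\\
&=[4,-2]\tube[3,2]=[4,-3]\tube[3,-4]=[4,1].
\end{align*}
Lemma \ref{lem:insert}(1) and Proposition \ref{prop:type}(2) then give $\calG_2$ for every even $n$.

For $\calG_1$, we start from two known orientable manifolds with a single cusp whose section is the $3$-torus. The manifold of \cite[Theorem 1.2]{KS} has $\chi=2$ and is a glueing of one copy of $\calW$. The smallest single-cusped manifold of \cite{KM} has $\chi=4$ and is a glueing of one copy of $\calK$. Applying Lemma \ref{lem:insert}(2) repeatedly to these two manifolds, we obtain every even $n$.
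\end{proof}

\begin{rem}
Theorems \ref{teo:quarter} and \ref{teo:HW} settle the two cases left open in \cite{Martelli}. By Proposition \ref{prop:parity}, the least Euler characteristic of an orientable hyperbolic $4$-manifold whose only cusp has section $\calG_6$ is $1$ or $3$. We do not know which.
\end{rem}

\end{document}
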